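\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\rnd}{\mathrm{r}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of the frozen $1$-RSB structure\\ of the symmetric Ising perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perkins and Xu proved that, at every density below capacity, a typical solution of the symmetric Ising perceptron has no other solution within Hamming distance $(\beta_c-o(1))N$, for an explicit constant $\beta_c>0$. We give a short proof of their theorem, with the same constant and under the same assumption on a function of one variable. The hard step has been to show that the number of solutions is rarely far below its mean. We obtain this from the second moment and one application of the Efron--Stein inequality to a truncated logarithm, with no stopping times, induction or cycle counts. The argument also shows that the logarithm of the number of solutions has bounded fluctuations, and that the planted and random models are contiguous.
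\end{abstract}

\section{Introduction}

The \emph{perceptron} is a model of a single neuron that has to store a list of random patterns~\cite{Cov65,GD88,KM89}. When the weights are $\pm1$ it is a constraint satisfaction problem on the Hamming cube, in which each constraint involves every variable. This paper concerns the symmetric version introduced by Aubin, Perkins, and Zdeborov\'a~\cite{APZ19}.

Fix a margin $\kappa>0$ and a density $\alpha>0$. Put $\Sigma_N=\{\pm1\}^N$ and $m=\lfloor\alpha N\rfloor$, and let $\bX=(X_1,\dots,X_m)$ consist of independent standard Gaussian vectors in $\R^N$. With
\[
H_\kappa(x)=\{\sigma\in\Sigma_N: |x\cdot\sigma|\le\kappa\sqrt N\},\qquad S_t=\bigcap_{i=1}^tH_\kappa(X_i),
\]
the \emph{solution space} is $S=S_m$. Let $p=\P(|Z|\le\kappa)$ for a standard Gaussian $Z$. Then $\E|S_t|=2^Np^t$, so $\E|S|$ is exponentially large exactly when $\alpha$ is below
\[
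\alpha_c=\frac{\log2}{\log(1/p)}.
\]

\subsection{Structure of the solution space}

Write $\dist$ for Hamming distance. For the classic Ising perceptron, Krauth and M\'ezard~\cite{KM89} predicted a \emph{frozen $1$-RSB} structure: at every satisfiable density, most solutions belong to clusters of subexponential size that are far from one another. Huang, Wong, and Kabashima~\cite{HWK13} and Huang and Kabashima~\cite{HK14} argued that these clusters are single points. The same picture was conjectured for the symmetric model in~\cite{APZ19}. One reason for the interest in it is that efficient algorithms find solutions nevertheless, apparently by going to rare dense regions~\cite{BILSZ15}.

\subsection{Previous results}

Two points of $\Sigma_N$ at distance $\beta N$ both satisfy a given constraint with probability
\[
q(\beta)=\P(|Z_1|\le\kappa,\ |Z_2|\le\kappa),
\]
where $Z_1,Z_2$ are standard, jointly Gaussian, and have covariance $1-2\beta$. The function $q$ is positive and continuous on $[0,1]$, smooth on $(0,1)$, and symmetric about $1/2$. Also $q(0)=p$ and $q(1/2)=p^2$. Let $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$ and
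\[
F_\alpha(\beta)=H(\beta)+\alpha\log q(\beta).
\]
The second moment method was used in~\cite{APZ19} to show that $S\neq\emptyset$ with probability bounded away from zero when $\alpha<\alpha_c$, given the following.

\begin{assumption}[\cite{APZ19}]\label{ass}
If $F_\alpha''(1/2)<0$, then $F_\alpha$ has exactly one critical point in $(0,1/2)$.
\end{assumption}

Under this assumption Perkins and Xu~\cite{PX21} proved that typical solutions are isolated, with the explicit radius in Theorem~\ref{thm:main} below. They add the constraints one at a time and control $\log|S_t|$ by a martingale, three stopping times and an induction. Their tail bound for a single step comes from a comparison of Gaussian vectors of growing dimension. Altschuler~\cite{Alt23} refined this method.

Independently, Abbe, Li, and Sly~\cite{ALS21} proved isolation for Bernoulli disorder. They found the lognormal limit of $|S|/\E|S|$ by conditioning on weighted cycle counts, an approach that Sah and Sawhney~\cite{SS23} carried over to Gaussian disorder. Du, Gong, Huang, and Li~\cite{DGHL26} obtain the limit law by comparison with a spherical Hopfield model and random matrix theory.

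Gong and Li~\cite{GL26} recently gave a short proof, by Poissonization and the FKG inequality, that typical solutions are isolated up to \emph{some} linear distance. It covers very general perceptrons, including the classic one, but it does not reach the radius of~\cite{PX21}. In our notation, the exponent at distance $\beta N$ in their Proposition~2.2 is $H(\beta)-\alpha(p-q(\beta))$. For $\beta\in(0,1/2)$ this is strictly larger than the exponent $G(\beta)$ in~\eqref{eq:G}, whose zero defines that radius.

\subsection{Main results}

Set
\begin{equation}\label{eq:G}
G(\beta)=F_\alpha(\beta)-\alpha\log p=H(\beta)+\alpha\log\frac{q(\beta)}p .
\end{equation}
Lemma~\ref{lem:shape} shows that $G$ has a unique zero $\beta_c$ in $(0,1/2)$. Our aim is a simple proof of the main theorem of~\cite{PX21}, which we state with a rate.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $0<\alpha<\alpha_c$, and suppose Assumption~\ref{ass} holds. Condition on $S\ne\emptyset$ and draw $\sigma$ uniformly from $S$. For every $\delta\in(0,\beta_c)$, with probability $1-O(N^{-1/3})$,
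\[
\{\sigma'\in S:\dist(\sigma,\sigma')\le(\beta_c-\delta)N\}=\{\sigma\}.
\]
In particular, with this probability every coordinate of $\sigma$ is frozen.
\end{theorem}

It follows from a bound on the number of solutions, in which $\log0=-\infty$.

\begin{theorem}\label{thm:conc}
Under the same hypotheses there is a constant $C$ such that
\[
\P\left(\Big|\log\frac{|S|}{\E|S|}\Big|\ge L\right)\le\frac CL\qquad\text{for all }1\le L\le N^{1/3}.
\]
\end{theorem}

Thus $\log|S|$ has fluctuations of order at most $1$, where~\cite{PX21} obtained order $\log N$. Bounded fluctuations are also known from the limit laws cited above. The contribution here is the proof.

\subsection{Overview of the techniques}

As in~\cite{AC08,PX21}, we compare two laws on pairs $(\sigma^*,\bX)$.
\begin{itemize}
\item The \textbf{random model} $\P_{\rnd}$: draw $\bX$ conditioned on $S\ne\emptyset$, then draw $\sigma^*$ uniformly from $S$.
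\item The \textbf{planted model} $\P_{\pl}$: draw $\sigma^*$ uniformly from $\Sigma_N$, then draw $\bX$ conditioned on $\sigma^*\in S$.
\end{itemize}
In Section~\ref{sec:planted} a union bound shows that the planted solution is isolated. In Section~\ref{sec:transfer} Theorem~\ref{thm:conc} carries this over to the random model. These two routine steps follow~\cite{APZ19,PX21}, and we include their proofs.

The new step is the proof of Theorem~\ref{thm:conc} in Section~\ref{sec:conc}. Let $W=|S|/\E|S|$, and truncate $\log W$ to the interval $[-L,0]$. A constraint can affect the truncated variable only if the other constraints leave at least about $e^{-L}$ times the expected number of solutions. In that case the second moment forces the mean squared overlap of those solutions to be $O(L/N)$, and so the constraint contributes $O(L/N)$ to the variance. By the Efron--Stein inequality the total variance is $O(L)$. But a variable with variance $O(L)$ cannot put constant mass near both ends of an interval of large length $L$, and the second moment puts constant mass near $0$.

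Several ingredients have precedents. Boosting a second moment bound by concentration goes back to Frieze~\cite{Fri90}. Talagrand~\cite[Section~2.2]{Tal03} combined this idea with an overlap bound to control the lower tail of the Sherrington--Kirkpatrick partition function. Truncated logarithms and estimates for one added constraint are standard in work on the perceptron~\cite{Tal99,NS23}. The idea of bounding the overlap in terms of $\log W$, which we use in~\eqref{eq:jensen}, is taken from~\cite{PX21}. What we add is that this bound closes up in a single variance estimate, and that only a crude tail bound for one constraint is then needed.

\subsection{Extensions}

Assumption~\ref{ass} enters only through Lemma~\ref{lem:shape}. Abbe, Li, and Sly~\cite[Section~3]{ALS21} proved that $F_\alpha(\beta)<F_\alpha(1/2)$ for all $\beta\ne1/2$ whenever $\alpha<\alpha_c$. If one quotes this and defines $\beta_c$ as the smallest positive zero of $G$, the proofs below give both theorems without the assumption.

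Lemma~\ref{lem:transfer} also shows that $\P_{\rnd}$ and $\P_{\pl}$ are mutually contiguous. This was posed as a conjecture in~\cite{APZ19,PX21} and first proved, for Bernoulli disorder, in~\cite{ALS21}.

\medskip

From now on the hypotheses of Theorem~\ref{thm:main} are in force and $N$ is large. The positive constants $c$ and $C$ depend only on $\kappa$, $\alpha$ and, where it appears, $\delta$. They may change from line to line.

\section{The planted model}\label{sec:planted}

To use Assumption~\ref{ass} we need to know that its premise holds. This is a known calculus fact (see~\cite{ALS21} and~\cite[Lemma~3.1]{Alt23}), and the appendix gives a direct proof.

\begin{lemma}\label{lem:curv}
If $0<\alpha<\alpha_c$, then $F_\alpha''(1/2)<0$.
\end{lemma}

The next lemma collects what we need about $G$. Write $I(\beta)=\log2-H(\beta)$.

\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item[(a)] $G$ has a unique zero $\beta_c$ in $(0,1/2)$. For each $\delta\in(0,\beta_c)$ we have $G(\beta)\le-c\sqrt\beta$ on $[0,\beta_c-\delta]$.
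\item[(b)] There is $\theta\in(0,1)$ such that $\alpha\log\big(q(\beta)/p^2\big)\le\theta I(\beta)$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z_1,Z_2=\sqrt{1-\beta}\,Z\pm\sqrt\beta\,Z'$ with $Z,Z'$ independent standard Gaussians. For small $\beta>0$, the event
\[
\kappa-\sqrt\beta<\sqrt{1-\beta}\,Z<\kappa,\qquad -2<Z'<-1
\]
has probability at least $c\sqrt\beta$, and on it $|Z_1|\le\kappa<Z_2$. Hence $q(\beta)\le p-c\sqrt\beta$. Since $H(\beta)=o(\sqrt\beta)$, it follows that $G(\beta)\le-c\sqrt\beta$ for small $\beta$.

Now $G(0)=0$ and $G(1/2)=\log2+\alpha\log p>0$, so the minimum of $G$ on $[0,1/2]$ is attained at an interior point. By Lemma~\ref{lem:curv} and Assumption~\ref{ass}, this is the only critical point in $(0,1/2)$. Thus $G$ strictly decreases up to it and strictly increases after it. So $\beta_c$ exists, is unique, and $G<0$ on $(0,\beta_c)$. With the bound for small $\beta$ and compactness, this proves (a).

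The same description shows that $G(\beta)<G(1/2)$ on $[0,1/2)$. Therefore the continuous function
\[
\frac{G(1/2)-G(\beta)}{I(\beta)}=1-\frac{\alpha\log(q(\beta)/p^2)}{I(\beta)}
\]
is positive on $[0,1/2)$. It tends to $-F_\alpha''(1/2)/4>0$ as $\beta\to1/2$, so it is bounded away from zero. By symmetry about $1/2$, this proves (b).
\end{proof}

\begin{lemma}\label{lem:planted}
For $\delta\in(0,\beta_c)$,
\[
\P_{\pl}\big(1\le\dist(\sigma^*,\sigma')\le(\beta_c-\delta)N\text{ for some }\sigma'\in S\big)\le CNe^{-c\sqrt N}.
\]
\end{lemma}

\begin{proof}
A point at distance $d$ from $\sigma^*$ lies in $S$ with probability $(q(d/N)/p)^m$. For $1\le d\le(\beta_c-\delta)N$, the bound $\binom Nd\le e^{NH(d/N)}$ and Lemma~\ref{lem:shape}(a) give
\[
\binom Nd\Big(\frac{q(d/N)}p\Big)^m\le Ce^{NG(d/N)}\le Ce^{-c\sqrt{dN}}\le Ce^{-c\sqrt N}.
\]
Sum over $d$.
\end{proof}

\section{Concentration of the number of solutions}\label{sec:conc}

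Put $W_t=|S_t|/\E|S_t|$ and $W=W_m$, and denote the overlap of two points by $R=\sigma\cdot\tau/N$. For a nonempty set $A\subseteq\Sigma_N$, let $\E_A$ be the average over independent uniform $\sigma,\tau\in A$, and let
\[
r(A)=\big(\E_AR^2\big)^{1/2}>0 .
\]
We use two textbook inequalities~\cite[Theorems~3.1 and~5.6]{BLM13}.
\begin{itemize}
\item \emph{Efron--Stein.} If $\Phi$ is a bounded function of independent variables $X_1,\dots,X_m$, and $\Phi_i$ is a bounded function of $(X_j)_{j\ne i}$ for each $i$, then $\Var\Phi\le\sum_i\E(\Phi-\Phi_i)^2$.
\item \emph{Gaussian concentration.} If $f:\R^N\to\R$ is $K$-Lipschitz and $X$ is a standard Gaussian vector, then $\P(f(X)\le\E f(X)-s)\le e^{-s^2/(2K^2)}$ for $s>0$.
\end{itemize}

The first lemma is the second moment bound, with extra weight on pairs of large overlap.

\begin{lemma}\label{lem:second}
There is a constant $\lambda>0$ such that, for every $t\le m$, the random variable
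\[
T_t=\frac1{(\E|S_t|)^2}\sum_{\sigma,\tau\in S_t}e^{\lambda NR^2}
\]
satisfies $\E T_t\le C$.
\end{lemma}

The second says that one constraint keeps about a fraction $p$ of any set with small overlaps.

\begin{lemma}\label{lem:one}
Let $A\subseteq\Sigma_N$ be nonempty and $r=r(A)$. Let $V=|A\cap H_\kappa(X)|/|A|$, where $X$ is a standard Gaussian vector. Then for every $L>0$,
\[
\E\min\big\{L^2,\ \log^2(V/p)\big\}\le C(r^2+L^2r^4).
\]
\end{lemma}

Together they bound the variance of the truncated logarithm
\[
\psi(w)=\min\{0,\max\{-L,\log w\}\}.
\]

\begin{lemma}\label{lem:var}
If $1\le L\le N^{1/3}$, then $\Var\psi(W)\le CL$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conc}]
Markov's inequality gives $\P(W\ge e^L)\le e^{-L}\le1/L$. For the lower tail, note that $W^2\le T_m$. By Lemma~\ref{lem:second} and the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\P(W\ge1/2)\ge\frac1{4\,\E W^2}\ge c .
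\end{equation}
If $\widetilde W$ is an independent copy of $W$, then
\[
\Var\psi(W)=\tfrac12\E\big(\psi(W)-\psi(\widetilde W)\big)^2\ge(L-\log2)^2\,\P(W\le e^{-L})\,\P(W\ge1/2).
\]
Now \eqref{eq:PZ} and Lemma~\ref{lem:var} give $\P(W\le e^{-L})\le C/L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:second}}

Let $NB$ have the binomial distribution with parameters $N$ and $1/2$, which is the law of the distance between two independent uniform points of $\Sigma_N$. Take $\lambda=(1-\theta)/4$. Using Lemma~\ref{lem:shape}(b), $t\le\alpha N$, and Pinsker's inequality $(1-2\beta)^2\le2I(\beta)$, we get
\[
\E T_t=\E\Big[\Big(\frac{q(B)}{p^2}\Big)^te^{\lambda N(1-2B)^2}\Big]\le\E\exp\Big(\frac{1+\theta}2\,NI(B)\Big).
\]
The Chernoff bound, applied on each side of $1/2$, says that $\P(NI(B)\ge x)\le2e^{-x}$ for all $x\ge0$. Since $(1+\theta)/2<1$, the last expectation is bounded. \qed

\subsection{Proof of Lemma~\ref{lem:one}}

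We have $\E V=p$. Since $q$ is bounded, smooth near $1/2$ and symmetric about $1/2$, it satisfies $q(\beta)-p^2\le C(1-2\beta)^2$ on $[0,1]$. Hence
\begin{equation}\label{eq:varV}
\Var V=\E_A\Big[q\Big(\frac{1-R}2\Big)-p^2\Big]\le Cr^2 .
\end{equation}

To see that $V$ is rarely close to $0$, bound it from below by a Lipschitz function. Let $g(z)=\max\{0,1-|z|/\kappa\}$ and $f(x)=\E_A\,g(x\cdot\sigma/\sqrt N)$. Then $f(X)\le V$, and $b=\E f(X)=\E g(Z)\in(0,p)$ depends only on $\kappa$. For $v\in\R^N$, the Cauchy--Schwarz inequality gives
\[
\E_A\frac{(v\cdot\sigma)^2}N=\frac1N\sum_{i,j}v_iv_j\,\E_A[\sigma_i\sigma_j]\le\frac{|v|^2}N\Big(\sum_{i,j}\big(\E_A[\sigma_i\sigma_j]\big)^2\Big)^{1/2}=|v|^2r .
\]
So $|f(x+v)-f(x)|\le\kappa^{-1}\E_A|v\cdot\sigma|/\sqrt N\le\kappa^{-1}\sqrt r\,|v|$. By Gaussian concentration,
\begin{equation}\label{eq:tailV}
\P(V<b/2)\le\exp\Big(-\frac{b^2\kappa^2}{8r}\Big)\le Cr^4 .
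\end{equation}
When $V\ge b/2$ we have $|\log(V/p)|\le2|V-p|/b$. The expectation in the lemma is therefore at most $4b^{-2}\Var V+L^2\,\P(V<b/2)$, and \eqref{eq:varV} and \eqref{eq:tailV} finish the proof. \qed

\subsection{Proof of Lemma~\ref{lem:var}}

Apply the Efron--Stein inequality to $\Phi=\psi(W_m)$, with $\Phi_i$ the same quantity for the instance without its $i$th constraint. By symmetry,
\[
\Var\psi(W)\le m\,\E\big(\psi(W_m)-\psi(W_{m-1})\big)^2 .
\]
Let $\cE=\{W_{m-1}>pe^{-L}\}$. Since $W_m\le W_{m-1}/p$, both values of $\psi$ equal $-L$ outside $\cE$. On $\cE$, the set $A=S_{m-1}$ is nonempty and $W_m=W_{m-1}V/p$, where $V=|A\cap H_\kappa(X_m)|/|A|$. So the two values of $\psi$ differ by at most $\min\{L,|\log(V/p)|\}$. Conditioning on $X_1,\dots,X_{m-1}$ and applying Lemma~\ref{lem:one}, we obtain
\begin{equation}\label{eq:ES}
\Var\psi(W)\le CN\,\E\big[(r^2+L^2r^4)\one_{\cE}\big],\qquad r=r(S_{m-1}).
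\end{equation}
On $\cE$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e^{\lambda Nr^2}\le\E_A\,e^{\lambda NR^2}=\frac{T_{m-1}}{W_{m-1}^2}\le p^{-2}e^{2L}\,T_{m-1}.
\end{equation}
Taking logarithms and using $\log x\le\sqrt x$, we find that $Nr^2\le C(L+\sqrt{T_{m-1}})$ on $\cE$. By Lemma~\ref{lem:second}, it follows that $\E[r^2\one_\cE]\le CL/N$ and $\E[r^4\one_\cE]\le CL^2/N^2$. Then \eqref{eq:ES} gives $\Var\psi(W)\le C(L+L^4/N)\le CL$. \qed

\section{From the planted model to the random model}\label{sec:transfer}

\begin{lemma}\label{lem:transfer}
For every measurable set $\cA$ of pairs $(\sigma^*,\bX)$ and every $1\le L\le N^{1/3}$,
\[
\P_{\rnd}(\cA)\le C\Big(\frac1L+e^L\,\P_{\pl}(\cA)\Big)\qquad\text{and}\qquad\P_{\pl}(\cA)\le C\,\P_{\rnd}(\cA)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the fraction of $\sigma\in S$ with $(\sigma,\bX)\in\cA$, and set $Y=0$ if $S=\emptyset$. By the definitions of the two models,
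\[
\P_{\rnd}(\cA)=\frac{\E Y}{\P(S\ne\emptyset)},\qquad
\P_{\pl}(\cA)=\frac1{2^Np^m}\sum_{\sigma\in\Sigma_N}\P\big(\sigma\in S,\ (\sigma,\bX)\in\cA\big)=\E[WY].
\]
Since $0\le Y\le1$, we have $\E Y\le\P(W\le e^{-L})+e^L\,\E[WY]$. The first bound now follows from Theorem~\ref{thm:conc}, because $\P(S\ne\emptyset)\ge c$ by~\eqref{eq:PZ}. The second follows from $\E[WY]\le(\E W^2\cdot\E Y)^{1/2}$ and $\E W^2\le C$.
\end{proof}

Letting $L\to\infty$ slowly gives mutual contiguity. Taking $L$ as large as allowed gives the main theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\cA$ be the event in Lemma~\ref{lem:planted}. By that lemma and Lemma~\ref{lem:transfer} with $L=N^{1/3}$,
\[
\P_{\rnd}(\cA)\le C\big(N^{-1/3}+Ne^{N^{1/3}-c\sqrt N}\big)=O(N^{-1/3}).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:curv}}

Let $\varphi$ be the standard Gaussian density, and put $h=2\kappa\varphi(\kappa)$, $\ell=\log(1/p)$ and $\rho=1-2\beta$. On $[-\kappa,\kappa]^2$ the density of $(Z_1,Z_2)$ is
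\[
\varphi(x)\varphi(y)\Big(1+\rho xy+\frac{\rho^2}2(x^2-1)(y^2-1)+O(|\rho|^3)\Big).
\]
Integration gives $q(\beta)=p^2+h^2\rho^2/2+O(|\rho|^3)$, and so $F_\alpha''(1/2)=4(\alpha h^2/p^2-1)$. As $\alpha<\log2/\ell$, it is enough to show that
\[
D=p^2\ell-h^2\log2\ge0 .
\]
We regard $\kappa$, $h$ and $D$ as functions of $p\in(0,1)$.

If $p\le1/2$, then $\ell\ge\log2$ and $h\le p$, so $D\ge0$.

If $1/2\le p\le0.74$, use $h^2\log2\le2\log2/(\pi e)<0.163$. The function $p^2\ell$ first increases and then decreases, and it exceeds $0.164$ at both ends of this interval. So $D>0$.

If $p\ge0.74$, then $\kappa>1$. From $d\kappa/dp=1/(2\varphi(\kappa))$ we get $h'=1-\kappa^2$ and $hh''=-2\kappa^2$. Therefore
\[
D'=p(2\ell-1)+(2\log2)\,h\,(\kappa^2-1),\qquad D''=2\ell-3+(2\log2)\big(3-(\kappa^2-2)^2\big).
\]
For $1\le\kappa\le\sqrt2$ we have $p<0.843$ and $\ell>0.17$, so $D''>0.34-3+4\log2>0$. For $\kappa\ge\sqrt2$, the function $D''$ decreases to $-\infty$. Hence there is $p_1<1$, corresponding to some $\kappa>\sqrt2$, such that $D$ is convex on $[0.74,p_1]$ and concave on $[p_1,1)$. At $\kappa=1.4$,
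\[
p=0.838486\ldots,\qquad h=0.419236\ldots,\qquad D=0.00202\ldots,\qquad D'=0.0148\ldots.
\]
The tangent line at this point shows that $D\ge0.002-0.015\cdot0.1>0$ on $[0.74,p_1]$. Finally, $D\to0$ as $p\to1$, so concavity gives $D\ge0$ on $[p_1,1)$. \qed

\end{document}
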